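# Θ(1/ε) parallel schedules are necessary and sufficient for (4/3+ε)-competitive makespan minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online makespan minimization with parallel schedules, an algorithm builds several schedules on m identical machines and outputs the best one. Albers and Hellwig achieved competitive ratio 4/3+ε with $(1/\varepsilon)^{O(\log(1/\varepsilon))}$ schedules. We reduce this number to $O(1/\varepsilon)$ and prove a matching lower bound. If the optimal makespan is known, we show that an absolute constant number of schedules achieves ratio exactly 4/3, which is best possible. Finally, for fixed ε we achieve ratio 1+ε with $m^{\lfloor 1/\varepsilon\rfloor+o(1)}$ schedules. As ε tends to 0, this exponent is optimal up to a constant factor.

## 1. Introduction

A sequence σ of jobs with positive sizes arrives online. A deterministic algorithm maintains L schedules on m identical machines. It must assign each arriving job irrevocably to one machine in every schedule. The algorithm is *ρ-competitive* if, for every σ, some schedule has makespan at most ρ·OPT, where OPT is the optimal makespan of σ.

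Let N(ε) be the least L such that, for every m, some (4/3+ε)-competitive algorithm uses at most L schedules.

### Previous results

Kellerer, Kotov, Speranza and Tuza [7] introduced the model for two machines. For general m, Albers and Hellwig [1] proved the following.

* Ratio 4/3+ε is achievable with $(1/\varepsilon)^{O(\log(1/\varepsilon))}$ schedules. Their bound is the same when OPT is known in advance.
* Any ratio below 4/3 requires more than ⌊m/3⌋ schedules, even when OPT is known.
* Ratio 1+ε is achievable with $(m/\varepsilon)^{O(\log(1/\varepsilon)/\varepsilon)}$ schedules.
* For ε ≤ 1/4, any ratio below 1+ε requires at least $\binom{\lfloor m/2\rfloor+h-1}{h-1}$ schedules, where $h=\lfloor 1/(4\varepsilon)\rfloor$.

Later work [3, 4] quotes these results. I know of no improvement to them, and of no lower bound on N(ε) that tends to infinity as ε → 0. With a single schedule and known OPT (*bin stretching*), the best ratio I know for large m is 139/93 [2].

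### New results

**Theorem 1.** There is an absolute constant C such that, for all 0 < ε ≤ 1,
$$\frac1{12\varepsilon}<N(\varepsilon)\le \frac C\varepsilon .$$

**Theorem 2.** If OPT is known in advance, then for every m an absolute constant number of schedules achieves competitive ratio 4/3.

**Theorem 3.** For every fixed 0 < ε ≤ 1, ratio 1+ε is achievable without knowing OPT using $m^{\lfloor1/\varepsilon\rfloor}(2+\log m)^{O_\varepsilon(1)}$ schedules.

By the lower bounds of [1], the ratio in Theorem 2 is optimal, and the exponent of m in Theorem 3 has the optimal order Θ(1/ε). Theorem 1 shows that Theorem 2 fails when OPT is unknown.

Using b bits of advice is equivalent to maintaining $2^b$ schedules. Thus the advice complexity of ratio 4/3+ε is $\log_2(1/\varepsilon)\pm O(1)$ bits. The previous bound was $O(\log^2(1/\varepsilon))$.

The constants in the upper bounds are very large, and I have not optimized them.

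### Approach

Two ideas come from [1]. One is to plan most machines from approximate job counts while keeping the others in reserve. The other is to maintain staggered guesses of OPT. Rounding job sizes goes back to [6], and weight arguments are standard in bin stretching (see [2]).

Theorems 1 and 2 rest on three new ingredients.

1. An online rule packs jobs larger than OPT/4 on the reserve with load at most (4/3)·OPT. All other machines then have constant slack, so a plan of constant precision suffices (Sections 2 and 3).
2. A rotation scheme keeps the reserve almost free of the load left by wrong guesses of OPT. This avoids the factor log(1/ε) lost by the reduction in [1] (Section 4).
3. An adversary eliminates one schedule per round while lowering the prospective optimum by only O(ε) (Section 5).

## 2. Packing jobs larger than 1/4

Jobs with sizes in (1/4, 1/3], (1/3, 1/2], (1/2, 2/3] and (2/3, 1] have *types* 1, 2, 3 and 4, respectively.

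**Lemma 4.** There is an online rule, knowing only r, with the following property. Suppose a sequence consists of $n_i$ jobs of type i for i = 1, …, 4, where $n_3$ is even and
$$n_2+n_3+2n_4\le 2r, \tag{1}$$
$$n_1+n_2+2n_3+2n_4\le 3r. \tag{2}$$
Then the rule schedules the sequence on r machines with makespan at most 4/3.

*Proof.* Arrange the machines in a row. Initially every machine is *ordinary*: it has a *main compartment* of capacity 1 and a *side compartment* of capacity 1/3. An empty machine may be converted into a *pair machine*, which has no compartments and takes up to two type-3 jobs. Jobs are placed as follows.

* **Type 4.** Use the leftmost empty main compartment.
* **Type 2.** If some main compartment holds a single job and that job has size at most 1/2, use it. Otherwise use the leftmost empty main compartment.
* **Type 1.** Use the leftmost empty side compartment. If there is none, *divert* the job by treating it as type 2.
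* **Type 3.** Use a pair machine holding one job, if there is one. Otherwise convert the rightmost empty machine and use it. If no machine is empty, *divert* the job by treating it as type 4.

No load exceeds 4/3. The used main compartments always form a prefix of the row, and so do the used side compartments. The pair machines form a suffix.

The rule can fail only when a job needs an empty main compartment and none exists. Consider the first failure. Let q be the number of pair machines. Let $a_1$ and $a_3$ count the diverted jobs of types 1 and 3, including the current job if it is diverted. Then $n_4+a_3+\lceil (n_2+a_1)/2\rceil\ge r-q+1$, so
$$2n_4+2a_3+n_2+a_1\ge 2(r-q)+1. \tag{3}$$
We also have
$$n_3\ge 2q+a_3. \tag{4}$$
Indeed, if $a_3>0$, then all pair machines were full at the first type-3 diversion, and none was created later. If $a_3=0$, then $n_3\ge2q-1$ and $n_3$ is even.

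*Case 1: all r − q side compartments are used.* Then $n_1\ge r-q+a_1$. By (3) and (4),
$$n_1+n_2+2n_3+2n_4\ \ge\ (r-q)+4q+2(r-q)+1\ >\ 3r,$$
contradicting (2).

*Case 2: some side compartment is empty.* Then the side compartment of the rightmost ordinary machine has always been empty, so $a_1=0$. A type-3 job is diverted only when no machine is empty. At such a time this machine's main compartment is used, hence all main compartments are used, and the diverted job fails. Therefore $a_3\le1$.

Since $n_3$ is even, (4) now gives $n_3\ge 2q+2a_3$. By (3), $n_2+n_3+2n_4\ge 2r+1$, contradicting (1). ∎

## 3. A known bound on the optimum

Call a sequence *feasible* if it can be packed into m bins of capacity 1. A job is *large* if its size exceeds 1/4, and *small* otherwise. A *strategy* is an online rule for a single schedule. On an input for which it was not intended, a strategy may reach a point where it has no move.

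Throughout the paper, Z is the set of the first ⌊m/50⌋ machines.

### 3.1 Plans

A *grid* consists of the 90 multiples of 1/120 in (1/4, 1] and at most five further points of that interval. Fix a grid. The *rounded size* of a large job is the least grid point that is at least its size. A *pattern* is a multiset of at most three grid points. There are at most $96^3<P:=10^6$ patterns.

Fix 0 < α ≤ 1/100 and put $D=\lceil \alpha m/(2P)\rceil$. A *plan* is a vector $(y_\pi)$ of nonnegative integers, indexed by patterns, such that every $y_\pi$ is congruent to 0 or 1 modulo 2D and
$$r:=m-\sum_\pi y_\pi\in[0,\alpha m].$$
Each coordinate has at most $m/D+2\le 3P/\alpha$ possible values. Hence there are at most $(3P/\alpha)^P$ plans.

**The correct plan.** Fix a packing of a feasible sequence. The pattern of a bin consists of the rounded sizes of its large jobs. Let $x_\pi$ be the number of bins with pattern π, and put
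$$y_\pi=2D\lfloor x_\pi/(2D)\rfloor+(x_\pi \bmod 2).$$
Then $x_\pi-y_\pi$ is even and lies between 0 and $2D-2<\alpha m/P$. So y is a plan, which we call *correct*. For each π, designate $x_\pi-y_\pi$ bins with pattern π as *omitted*. There are r omitted bins in total.

**Executing a plan.** Choose any r machines of Z as the *reserve*. Assign patterns to the other machines, giving pattern π to $y_\pi$ of them. Each element of a machine's pattern is a *regular slot* of that size. We also allow up to 3r *extra slots* in total on non-reserve machines, each of size at most 0.35.

The *nominal load* of a non-reserve machine is the total size of its slots, filled or not, plus the total size of its small jobs. It is an upper bound on the actual load.

* A small job goes to a machine outside Z of least nominal load.
* A large job takes a free regular slot equal to its rounded size. If there is none, it is an *overflow job*. We specify below how overflow jobs are placed.

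**Lemma 5.** When the correct plan is executed:

(a) the overflow jobs have the same multiset of rounded sizes as the large jobs of the omitted bins;

(b) the regular slots of any machine have total size at most 1.025;

(c) a machine that receives a small job has nominal load at most 1.31.

*Proof.* The regular slots correspond one-to-one to the large jobs of the non-omitted bins. This gives (a). Each machine has at most three regular slots, and each exceeds its corresponding job by less than 1/120. This gives (b).

Let $m'=m-|Z|\ge 49m/50$. The jobs have total size at most m. Hence the total nominal load outside Z never exceeds
$$m+m'/40+0.35\cdot 3r\le 1.0105\,m+m'/40<1.06\,m'.$$
A small job therefore goes to a machine of nominal load below 1.06, and it adds at most 0.25. ∎

### 3.2 Ratio exactly 4/3

**Proposition 6.** For every m there is a set of at most $C_0:=(300P)^P$ strategies with the following properties.

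* Each strategy has a reserve size r ≤ m/100 and can be run with any r machines of Z as its reserve. It never puts a small job on Z.
* For every feasible sequence, some strategy produces load at most 4/3 on each reserve machine and at most 1.31 on every other machine, whichever reserve is chosen.

*Proof.* Use the grid with no further points, α = 1/100 and no extra slots. Take one strategy per plan, and place overflow jobs on the reserve by Lemma 4.

Consider the correct plan. The points 1/3, 1/2 and 2/3 lie in the grid, so a job's rounded size determines its type. By Lemma 5(a), it suffices to check the hypotheses of Lemma 4 for the large jobs of the r omitted bins.

* Each pattern is omitted an even number of times, so $n_3$ is even.
* A job with coefficient w in (1) has size greater than w/3. So each bin contributes at most 2 to the left side of (1).
* A job with coefficient w in (2) has size greater than w/4. So each bin contributes at most 3 to the left side of (2).

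Lemma 4 therefore bounds the reserve loads. Lemma 5(b) and (c) bound the other loads. ∎

Scaling so that OPT = 1 and running all these strategies **proves Theorem 2**.

### 3.3 Below 4/3 when the large jobs leave room

**Proposition 7.** Let d = 8P + 3 and 0 < ξ ≤ 1/100. For every m there is a set of at most $\xi^{-d}$ strategies with the following property. On every feasible sequence whose large jobs have total size at most (1 − 10ξ)m, one of them has makespan at most 4/3 − ξ.

*Proof.* Fix a packing. Call a bin *roomy* if its large jobs have total size at most 1 − 5ξ. At least 5ξm bins are roomy, since otherwise the large jobs would have total size greater than $(1-5\xi)^2m>(1-10\xi)m$.

In each roomy bin, round the large jobs up to multiples of ξ and pad with zeros to obtain a triple. Its sum is at most 1 − 2ξ. There are at most $\xi^{-3}$ such triples, so one triple is shared by at least $5\xi^4m$ bins. Form a grid whose further points are the nonzero entries of this triple, 1/3 + ξ and 2/3 − ξ. For this grid, at least $5\xi^4m$ bins have patterns of total size at most 1 − 2ξ.

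Execute the correct plan for $\alpha=\xi^4$. At least $5\xi^4m-r\ge3r$ machines receive patterns of total size at most 1 − 2ξ. Give 3r of them one extra slot each, of size 1/3 + ξ. By Lemma 5, every non-reserve machine has nominal load at most max{1.31, 4/3 − ξ} = 4/3 − ξ.

Place the overflow jobs as follows.

* A job of size at most 1/3 + ξ takes a free extra slot. There are enough such slots, because there are at most 3r overflow jobs.
* Jobs with sizes in (1/3 + ξ, 2/3 − ξ] are placed two per reserve machine.
* Each larger job gets its own reserve machine.

Let a and b count the overflow jobs of the second and third kinds. A bin contains at most two jobs larger than 1/3 + ξ, and only one if it contains a job larger than 2/3 − ξ. Both thresholds are grid points, so Lemma 5(a) gives a + 2b ≤ 2r. Thus ⌈a/2⌉ + b ≤ r, and the reserve suffices. Its loads are at most 4/3 − 2ξ.

A strategy is specified by a triple and a plan. Since $3P\le\xi^{-4}$, there are at most $\xi^{-3}(3P\xi^{-4})^P\le\xi^{-d}$ strategies. ∎

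## 4. The upper bound in Theorem 1

### 4.1 Phases

For a sequence σ, let Λ(σ) be the maximum of its largest job size and its total size divided by m. List scheduling [5] shows that Λ(σ) ≤ OPT ≤ 2Λ(σ).

Fix K ≥ 8 and 0 < η ≤ 1. An *offset* is a number $g=(1+\eta)^i$ with integer $0\le i<\lceil\log_{1+\eta}K\rceil$. There are $O(\eta^{-1}\log K)$ offsets.

Given an offset g, the *guess* of a job is the least number $G=gK^k$, with $k\in\mathbb Z$, that is at least Λ of the prefix ending with that job. Guesses are nondecreasing and can be computed online. A *phase* is a maximal nonempty run of jobs with the same guess.

Each of our schedules has a fixed offset and a fixed strategy. In a phase with guess G, it either *runs* or *skips*.

* If it runs, it applies a fresh copy of its strategy to the jobs of this phase, with sizes divided by G. If the strategy has no move, or would put more than 2G of this phase's load on one machine, the schedule uses the fallback rule from that job to the end of the phase.
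* If it skips, it uses the fallback rule for the whole phase.

The *fallback rule* assigns a job to a machine outside Z that has the least load from the current phase.

**Lemma 8.**

(a) At the start of a phase with guess G, every machine has load at most 3G/(K − 1).

(b) For every nonempty σ there is an offset whose last phase has a guess G with OPT ≤ G ≤ (1+η)·OPT. This phase, scaled by 1/G, is feasible. All earlier jobs have size at most OPT/4.

*Proof.* (a) The jobs of a phase with guess G′ have size at most G′ each and at most mG′ in total. After a fallback assignment, the chosen machine has load at most (50/49 + 1)G′ from this phase. So the phase adds at most 3G′ to any machine. Sum over $G'=G/K,\,G/K^2,\dots$

(b) Taken over all offsets, consecutive numbers of the form $gK^k$ have ratio at most 1 + η. Choose one, G, in [OPT, (1+η)·OPT]. Then
$$G/K\le \mathrm{OPT}/4<\Lambda(\sigma)\le G.$$
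So G is the last guess for its offset, and all jobs of earlier phases have size at most G/K. Feasibility follows from OPT ≤ G. ∎

### 4.2 Inputs with enough small volume

**Lemma 9.** For 0 < ξ ≤ 1/100 there is a family of $O(\xi^{-d-2})$ online schedules with the following property. If the jobs of size at most OPT/4 have total size at least 10ξm·OPT, then one of the schedules has makespan at most (4/3)·OPT.

*Proof.* Take K = 1 + 6/ξ and η = ξ/4. There are $O(\xi^{-2})$ offsets. Keep one schedule for each offset and each strategy of Proposition 7, and let it run in every phase.

Take the offset and guess G given by Lemma 8(b). The jobs larger than G/4 have total size at most (1 − 10ξ)m·OPT ≤ (1 − 10ξ)mG. So Proposition 7 applies to the last phase. Adding the earlier load bounded in Lemma 8(a), some schedule has makespan at most
$$\left(\tfrac43-\xi+\tfrac\xi2\right)G\le\left(\tfrac43-\tfrac\xi2\right)\left(1+\tfrac\xi4\right)\mathrm{OPT}\le\tfrac43\,\mathrm{OPT}.\qquad∎$$

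### 4.3 The algorithm

Given 0 < ε ≤ 1, set
$$\eta=\varepsilon/4,\qquad c=2(d+2),\qquad Q=\max\{500,\ \eta^{-1/c}\},\qquad \xi=\frac1{10Q^2}.$$
Note that c is an absolute constant. The algorithm maintains two families of schedules.

**Family A** is the family of Lemma 9 for this ξ, with the phase parameters chosen there. It has $O(Q^c)=O(1/\varepsilon)$ schedules.

**Family B** uses phases with K = 301 and η = ε/4. Fix an offset. For phase j, let $G_j$ be its guess, and let $v_j$ be the total size of all jobs before the phase, divided by m.

Group consecutive phases into *epochs* 0, 1, 2, … as follows. The first phase opens epoch 0. Let $u_e$ be the value of $v_j$ for the phase that opens epoch e. The first later phase with $v_j>Qu_e$ opens epoch e + 1. Thus
$$u_{e+1}>Qu_e,\qquad\text{and}\qquad u_e\le v_j\le Qu_e\ \text{ for every phase } j \text{ of epoch } e. \tag{5}$$

Family B has one schedule for each combination of an offset, a strategy of Proposition 6 and a residue modulo c. The schedule runs in phase j if

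* the epoch number of phase j has the schedule's residue, and
* $v_j\le G_j/Q^2$.

Otherwise it skips. Both conditions can be checked when the first job of the phase arrives. When the schedule runs, its reserve consists of the r machines of Z that have the least total load at the start of the phase.

Since K, $C_0$ and c are absolute constants, Family B has O(1/ε) schedules.

### 4.4 Analysis

Take the offset of Family B given by Lemma 8(b). Let its last phase have guess G, value $v_j=v$ and epoch number e.

**Case 1: $v>G/Q^2$.** The jobs before the last phase have size at most OPT/4 each. Their total size is mv > 10ξm·OPT. By Lemma 9, Family A contains a schedule of makespan at most (4/3)·OPT.

**Case 2: $v\le G/Q^2$.** Consider the schedule of Family B with this offset, residue e mod c, and the strategy that Proposition 6 provides for the last phase. This schedule runs in the last phase.

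*Claim. At the start of the last phase, at most m/100 machines of Z have load greater than ηG.*

The fallback rule avoids Z, and the strategy puts only large jobs there. So every job on Z was large in a phase in which the schedule ran. That phase lies either in epoch e or in an epoch numbered at most e − c.

Consider first a job placed on Z in an earlier phase j of epoch e. By the running condition and (5), its size exceeds
$$G_j/4\ \ge\ Q^2v_j/4\ \ge\ Q^2u_e/4\ \ge\ Qv/4 .$$
All jobs before the last phase have total size mv. So there are at most 4m/Q jobs of this kind, and there are none if v = 0.

Next, if e ≥ c, the jobs of epochs 0, …, e − c have total size
$$m\,u_{e-c+1}\ \le\ m\,u_e\,Q^{-(c-1)}\ \le\ mG\,Q^{-(c+1)}\ \le\ m\,\eta G/Q .$$
Hence at most m/Q machines receive more than ηG from these jobs.

Altogether, at most 5m/Q ≤ m/100 machines of Z have load greater than ηG. This proves the claim.

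The number of these machines plus r is an integer that is at most m/50, and hence at most |Z|. So every reserve machine starts the last phase with load at most ηG. By Proposition 6, it ends with load at most (4/3 + η)G.

Every other machine starts with load at most G/100, by Lemma 8(a), and ends with load at most 1.32G. The makespan is therefore at most
$$\left(\tfrac43+\eta\right)(1+\eta)\,\mathrm{OPT}\le\left(\tfrac43+4\eta\right)\mathrm{OPT}=\left(\tfrac43+\varepsilon\right)\mathrm{OPT}.$$
This proves N(ε) = O(1/ε). ∎

## 5. The lower bound in Theorem 1

**Proposition 10.** Let $1\le L\le 1/(12\varepsilon)$ and $m\ge(13\cdot5^L)^{L+1}$. No algorithm with L schedules on m machines is (4/3+ε)-competitive.

*Proof.* Suppose such an algorithm exists. Note that ε ≤ 1/12. The adversary plays rounds i = 0, …, L. Put $\lambda_i=(1-4\varepsilon)^i$, so that
$$1\ge\lambda_i\ge1-4\varepsilon L\ge 2/3 .$$

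**Round i.** Let h be the number of jobs released in earlier rounds. Put $k_j=(3h+1)5^j$ for j = 0, …, L, and put $t=2k_L$.

1. Release t *short* jobs of size $(1/3+2\varepsilon)\lambda_i$.
2. For each schedule S, let δ(S) be the number of machines holding at least two of these short jobs. The L + 1 intervals $[k_j/3,\,4k_j/3]$ are disjoint. Choose $k=k_j$ whose interval contains none of the L numbers δ(S). Note that h ≤ k/3.
3. Release t − 2k *long* jobs of size $(2/3-2\varepsilon)\lambda_i$.

A round releases at most 2t jobs, so it multiplies h + 1 by at most $13\cdot5^L$. Hence fewer than m jobs are released over all rounds. Each has size at most 2/3.

**A possible ending after round i.** Suppose that, instead of continuing, the adversary releases m − (h + t − k) ≥ 1 *final* jobs of size $\lambda_i$ and stops. Then OPT = $\lambda_i$, as the following schedule shows:

* t − 2k machines each take one short and one long job of round i;
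* k machines each take two short jobs of round i;
* each of the h earlier jobs and each final job gets its own machine.

So under this ending some schedule $S_i$ has makespan at most $(4/3+\varepsilon)\lambda_i$. Let δ be the number $\delta(S_i)$ from round i.

In $S_i$, the final jobs lie on distinct machines, and none shares a machine with a job of round i. Hence the jobs of round i occupy at most h + t − k machines.

No machine holds four short jobs of round i, so these jobs occupy at least t − 2δ machines. It follows that δ ≥ (k − h)/2 ≥ k/3. By the choice of k,
$$\delta>4k/3\ge k+h .$$

A long job cannot share a machine with two short jobs, because their total size is $(4/3+2\varepsilon)\lambda_i$. So the t − 2k long jobs occupy at most
$$h+t-k-\delta<t-2k$$
machines, and two of them share a machine. Thus, already at the end of round i, the makespan of $S_i$ is at least
$$(4/3-4\varepsilon)\lambda_i>(4/3+\varepsilon)(1-4\varepsilon)\lambda_i. \tag{6}$$

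**Conclusion.** The algorithm is online, so (6) also holds when the adversary continues to the next round. For every i′ > i, the makespan of $S_i$ then exceeds $(4/3+\varepsilon)\lambda_{i'}$, so $S_i\ne S_{i'}$. Hence $S_0,\dots,S_L$ are L + 1 distinct schedules, a contradiction. ∎

This **completes the proof of Theorem 1**. The number of machines must grow as ε → 0 in any such lower bound: for fixed m, Theorem 3 gives a ratio below 4/3 with a fixed number of schedules.

## 6. Proof of Theorem 3

The idea is to guess exact job counts for only ⌊1/ε⌋ coarse classes, and approximate counts for finer classes.

Let q = ⌊1/ε⌋ + 1, so that 1/q < ε. Choose 0 < β ≤ 1/4 such that 1/β is an integer and
$$(1+1/q+3\beta)(1+\beta)\le1+\varepsilon .$$
Put θ = β/q.

First consider a feasible sequence, with a fixed packing. Call a job *big* if its size exceeds 1/q. Each bin contains fewer than q big jobs. Split (1/q, 1] into q − 1 *coarse classes* of width 1/q, and split each of these into *fine classes* of width θ.

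Let $n_f\le qm$ be the number of jobs in fine class f. Let $a_f$ be the largest element of
$$\{0\}\cup\{\lceil(1+\theta)^j\rceil : j=0,1,2,\dots\}$$
that is at most $n_f$. Then $n_f-a_f\le\theta n_f$, and $a_f$ has $O_\varepsilon(2+\log m)$ possible values.

**Marking.** For any set F of fine classes, the number of bins containing a job from F is at least
$$\sum_{f\in F}n_f/q\ \ge\ \sum_{f\in F}(n_f-a_f).$$
By Hall's theorem, we can mark $n_f-a_f$ jobs of each fine class f so that all marked jobs lie in different bins. At most θqm = βm jobs are marked.

Round each marked job up to the top of its coarse class. Round each other big job up to the top of its fine class. The rounded big jobs fit into m bins of capacity 1 + β + 1/q. Rounding increases the total size by at most βm + βm/q ≤ 2βm.

**Strategies.** A strategy guesses all the numbers $a_f$ and the number of marked jobs in each coarse class. There are
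$$(m+1)^{q-1}(2+\log m)^{O_\varepsilon(1)}$$
guesses. A guess determines the rounded big jobs. The strategy schedules them optimally and regards them as slots: *coarse slots* for the marked jobs and *fine slots* for the others.

An arriving big job takes a free fine slot of its fine class if possible, and otherwise a free coarse slot of its coarse class. For the correct guess there are exactly enough slots.

Every other job goes to a machine that minimizes the total size of its slots and its non-big jobs. By averaging, this minimum is at most 1 + 2β. So the correct strategy has makespan at most 1 + 1/q + 2β ≤ 2.

**Unknown OPT.** Use the phases of Section 4.1 with K = 1 + 3/β and η = β. Keep one schedule for each offset and strategy, and let it run in every phase. There are $O_\varepsilon(1)$ offsets. By Lemma 8, some schedule has makespan at most
$$(1+1/q+3\beta)(1+\beta)\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}.$$
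Since q − 1 = ⌊1/ε⌋, the number of schedules is as stated. ∎
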